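\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\leqk}{\preccurlyeq}
\newcommand{\ortp}{\mathrm{ortp}}
\newcommand{\gS}{\mathcal{S}}
\newcommand{\Lang}{\mathfrak{L}}
\newcommand{\AP}{\infty\text{-}\mathrm{AP}}
\newcommand{\rest}{{\restriction}}
\newcommand{\step}[2]{\par\smallskip\noindent$(*_{#1})$\enspace #2\par\smallskip\noindent}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}
\newtheorem{remark}[theorem]{Remark}
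\newtheorem{introthm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Almost stability without quantifier elimination]{Almost stability for classes of modules without quantifier elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carnevale and Paolini proved that tame syntactic $\mu$-AECs of $R$-modules,
and more general abstract classes of $R$-modules, are almost stable, and that
they are stable under a strong form of amalgamation. Their proof rests on
Shelah's elimination of quantifiers for the infinitary logic of modules. We give
a short self-contained proof which eliminates no quantifiers. For formulas of
bounded depth, a sufficiently pure submodule $P\leq N$ behaves like a direct
summand: the type of an element over $P$ is determined by one element of $P$
and one parameter-free type in $N/P$. The coherence axiom is not needed.
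\end{abstract}

\maketitle

\section{Introduction}

Stability holds for all complete first-order theories of modules \cite{baur}.
This led Mazari-Armida \cite{mazari} to ask whether it also holds for all
abstract elementary classes (AECs) of modules with pure embeddings. Paolini and
Shelah \cite{ps} found a counterexample, and they identified a property which
survives: tame AECs of modules are \emph{almost stable}, meaning that few types
over a model are realized inside any single extension of it.

\subsection{Almost stability for syntactic classes}

Carnevale and Paolini \cite{cp} extended the positive result of \cite{ps} to
$\mu$-AECs, and to still more general classes, whose small strong submodels are
recognized by an infinitary formula. The purpose of this paper is to give a
simpler proof of their main almost stability theorem \cite[Theorem~5.2]{cp}.
We prove it in the following form, which omits their assumption of coherence.

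\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $\K=(\bK,\leqk)$ be an abstract class of $R$-modules and
$\kappa\geq|R|+\aleph_0$. Suppose that $\K$ has LS at $\kappa$, that $\K$ is
$\kappa$-tame, and that $\leqk$ is $\kappa$-syntactic on $\bK$. Then, for some
cardinal $\xi\geq\kappa$, the class $\K$ is almost $\lambda$-stable whenever
$\lambda=\lambda^\xi$. Hence $\K$ is almost stable, and it is stable if it has
$\AP$.
\end{introthm}

The proof in \cite{cp}, which streamlines that of \cite{ps}, has three parts.
First, orbital types over small models are described by formulas. Second, these
formulas are turned into Boolean combinations of cosets by Shelah's elimination
of quantifiers \cite{shelah}. Third, types made of cosets are counted. The
second part is quoted in \cite{cp}, and it carries the difficulty. Baldwin found
a gap in its original proof in 2026; the revised version of \cite{shelah}
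contains a correction and a shorter argument. An independent proof was given by
Banerjee \cite{banerjee}, who uses the Erd\H{o}s--Rado theorem to find small
sets which test whether a family of cosets covers a group. All these arguments
have to control the projection of a coset from which infinitely many cosets have
been removed.

\subsection{Shadows}

Our proof does not meet this problem. To explain it, suppose that
$N=P\oplus Q$. By the Feferman--Vaught argument \cite{fv}, the type of
$(p,q)$ over $P$ depends only on $p$ and on the type of $q$ in $Q$ over the
empty set. For formulas of bounded depth there are boundedly many types of the
second kind, in any structure whatsoever, so there are few types over $P$.

A small submodule need not lie in a small summand, but it does lie in a small
submodule $P$ which is very pure. We show that this is enough. The projection
of an element to $P$ is replaced by a \emph{shadow}: an element of $P$ which
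satisfies all of its positive primitive formulas over $P$, up to a given size.
Shadows can be extended to longer tuples (Lemma~\ref{lem:shadow}), and so tuples
with a common shadow and the same type in $N/P$ form a back-and-forth system
(Lemma~\ref{lem:bf}). These two short lemmas take the place of the quantifier
elimination. They also produce embeddings directly, so there is no need to
describe orbital types by formulas.

Several of the ingredients are classical. The first-order prototype of the
argument is the fact that $N$ is elementarily equivalent to $P\oplus N/P$ when
$P$ is pure in $N$; see \cite[Chapter~2]{prest}. The observation on cosets in
Lemma~\ref{lem:shadow} is the one behind the usual count of types in modules
\cite[Theorem~2.1]{ziegler}, and it is also used in \cite{shelah,cp}. The passage
from back-and-forth systems to formulas is Karp's \cite{karp}. The idea of
transporting a small strong submodel by means of the formula which recognizes it
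comes from \cite{ps,cp}. Everything we use is proved below.

\section{Preliminaries}

In this section we fix the terminology, which agrees with that of \cite{cp}.
Modules are left modules over a fixed ring $R$, in the usual language.

\subsection{Abstract classes}

An \emph{abstract class of $R$-modules} is a pair $\K=(\bK,\leqk)$, where $\bK$
is a non-empty class of modules, $\leqk$ is a reflexive and transitive relation
on $\bK$ contained in the submodule relation $\leq$, and both $\bK$ and $\leqk$
are invariant under isomorphisms. A \emph{$\K$-embedding} is an embedding
$f\colon M\to N$ between members of $\bK$ such that $f(M)\leqk N$.

Consider triples $(\bar c,A,N)$, where $A\subseteq N\in\bK$ and $\bar c$ is a
sequence in $N$. Relate $(\bar c_1,A,N_1)$ to $(\bar c_2,A,N_2)$ if there are
$\K$-embeddings $f_\ell\colon N_\ell\to N$, both the identity on $A$, with
$f_1(\bar c_1)=f_2(\bar c_2)$. The \emph{orbital type} $\ortp(\bar c/A;N)$ is the
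class of $(\bar c,A,N)$ under the transitive closure of this relation. Its
\emph{restriction} to $B\subseteq A$ is $\ortp(\bar c/B;N)$. Taking $f_2$ to be
the identity, we see that
\begin{equation}\label{eq:inv}
\ortp(\bar c/A;N_0)=\ortp(f(\bar c)/A;N)
\end{equation}
for every $\K$-embedding $f\colon N_0\to N$ which is the identity on $A$. For
$M\leqk N$ and an ordinal $\gamma$, put
$\gS^\gamma(M;N)=\{\ortp(\bar c/M;N)\mid\bar c\in N^\gamma\}$, and let
$\gS^\gamma(M)$ be the union of the $\gS^\gamma(M;N)$ over all $N$ with
$M\leqk N$.

\begin{definition}\label{def:props}
Let $\kappa$ and $\lambda$ be infinite cardinals.
\begin{enumerate}[(1),leftmargin=*]
\item $\K$ \emph{has LS at $\kappa$} if each subset of size $\leq\kappa$ of each
$N\in\bK$ is contained in some $N_0\leqk N$ of size $\leq\kappa$.
\item $\K$ is \emph{$(\kappa,\gamma)$-tame} if, for each $M\in\bK$, any two
distinct members of $\gS^\gamma(M)$ have distinct restrictions to some
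$M_0\leqk M$ of size $\leq\kappa$.
\item\label{def:syn} $\leqk$ is \emph{$\kappa$-syntactic on $\bK$} if there is a
formula $\varphi^\star((x_i)_{i<\kappa})\in\Lang_{\infty,\infty}$ with the
following property. Whenever $N\in\bK$ and $\bar a\in N^\kappa$ lists a
submodule $N_0$ of $N$, possibly with repetitions,
\[
N\vDash\varphi^\star(\bar a)\iff N_0\in\bK\text{ and }N_0\leqk N.
\]
\item $\K$ is \emph{almost $(\lambda,\gamma)$-stable} if
$|\gS^\gamma(M;N)|\leq\lambda$ whenever $M\leqk N$ and $|M|=\lambda$. It is
\emph{$(\lambda,\gamma)$-stable} if $|\gS^\gamma(M)|\leq\lambda$ whenever
$M\in\bK$ and $|M|=\lambda$.
\item $\K$ has $\AP$ if, for each set of $\K$-embeddings $f_i\colon M\to N_i$,
there are $N\in\bK$ and $\K$-embeddings $g_i\colon N_i\to N$ such that $g_if_i$
does not depend on $i$.
\end{enumerate}
We omit $\gamma$ when $\gamma=1$. The class $\K$ is \emph{(almost) stable} if it
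is (almost) $\lambda$-stable for unboundedly many $\lambda$.
\end{definition}

\subsection{Formulas and purity}

The \emph{quantifier depth} of a formula of $\Lang_{\infty,\infty}$ is $0$ for
atomic formulas, is computed by suprema at Boolean operations, and increases by
$1$ at each block of quantifiers. We regard $\forall$ as $\neg\exists\neg$. A
\emph{linear form} $\sigma(\bar x)$ is a finite $R$-linear combination of the
variables $\bar x$. A submodule $P\leq N$ is \emph{$\xi^+$-pure} if each system
of at most $\xi$ linear equations with constants in $P$ which is solvable in $N$
is solvable in $P$.

\section{Shadows and back-and-forth}\label{sec:shadows}

In this section we prove the two lemmas on modules from which the theorem will
follow. No abstract class is involved.

\begin{context}\label{con}
Fix an infinite cardinal $\theta\geq|R|$ and an ordinal $\delta$. Put
$\chi_\alpha=\beth_\alpha(\theta)$ and $\xi=\chi_{\delta+2}$. Fix a module $N$
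and a $\xi^+$-pure submodule $P\leq N$. The ordinals $\alpha,\beta$ are at most
$\delta+2$, tuples have length $<\theta^+$, and juxtaposition of tuples denotes
concatenation. All formulas are evaluated in $N$.
\end{context}

\begin{definition}
An \emph{$\alpha$-formula} is a formula of the form
\[
\Phi(\bar x)=\exists(y_i)_{i<\chi_\alpha}\bigwedge_{j<\chi_\alpha}
\sigma_j(\bar x,\bar y)=p_j,
\]
where the $\sigma_j$ are linear forms and $p_j\in P$. Let $\bar a$ be a tuple in
$N$. An \emph{$\alpha$-shadow} of $\bar a$ is a tuple $\bar m$ in $P$, of the same
length, which satisfies every $\alpha$-formula satisfied by $\bar a$.
\end{definition}

Shorter systems count as $\alpha$-formulas, since we may add dummy variables and
equations $0=0$. Replacing $\bar x$ by $\bar x+\bar p$, with $\bar p$ in $P$,
changes only the constants of an $\alpha$-formula. Therefore:
\begin{equation}\label{eq:transl}
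\text{if $\bar m$ is an $\alpha$-shadow of $\bar a$, then $\bar m+\bar p$ is an
$\alpha$-shadow of $\bar a+\bar p$.}
\end{equation}

\begin{lemma}\label{lem:shadow}
Let $\beta<\alpha$ and let $\bar m$ be an $\alpha$-shadow of $\bar a$. For every
tuple $\bar a'$ in $N$ there is $\bar m'$ such that $\bar m\bar m'$ is a
$\beta$-shadow of $\bar a\bar a'$. In particular, every tuple in $N$ has a
$(\delta+1)$-shadow.
\end{lemma}

\begin{proof}
Consider the $\beta$-formulas $\Phi(\bar x,\bar x')$ satisfied by
$\bar a\bar a'$. Two of them with the same sequence of linear forms
$(\sigma_j)_{j<\chi_\beta}$ define cosets of the same subgroup. These cosets
share the point $\bar a\bar a'$, so they are equal. There are at most
$2^{\chi_\beta}\leq\chi_\alpha$ sequences of linear forms. Hence some conjunction
$\Psi(\bar x,\bar x')$ of at most $\chi_\alpha$ of these formulas implies all of
them in $N$.

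After renaming bound variables and moving the quantifiers to the front,
$\exists\bar x'\,\Psi$ is an $\alpha$-formula. It holds of $\bar a$, and so it
holds of $\bar m$. This says that a certain system of at most $\xi$ equations
with constants in $P$ is solvable in $N$. A solution in $P$ gives a tuple
$\bar m'$ in $P$ with $\Psi(\bar m,\bar m')$, as required. For the last
assertion, take $\bar a$ and $\bar m$ empty and $\alpha=\delta+2$.
\end{proof}

We next recall the usual back-and-forth types, which we use only in the quotient.

\begin{notation}
For tuples $\bar u$ in $N/P$, define by recursion on $\alpha$
\[
t_\alpha(\bar u)=\Bigl(\{\sigma\mid\sigma(\bar u)=0\},\
\{(\beta,t_\beta(\bar u\bar u'))\mid\beta<\alpha,\ \bar u'\in(N/P)^\theta\}\Bigr),
\]
where $\sigma$ ranges over linear forms. For $\bar a$ in $N$, we write
$t_\alpha(\bar a)$ for the value of $t_\alpha$ at the image of $\bar a$ in $N/P$.
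\end{notation}

By induction on $\alpha$,
\begin{equation}\label{eq:count}
\text{$t_\alpha$ takes at most $\chi_{\alpha+1}$ values on the tuples of any
given length.}
\end{equation}
Indeed, the two coordinates are subsets of fixed sets, of sizes at most $\theta$
and $\sum_{\beta<\alpha}\chi_{\beta+1}\leq\chi_\alpha$ respectively.

\begin{definition}
For tuples $\bar a,\bar b$ in $N$ of the same length, $\bar a\sim_\alpha\bar b$
means that they have a common $\alpha$-shadow and
$t_\alpha(\bar a)=t_\alpha(\bar b)$. This relation is symmetric.
\end{definition}

\begin{lemma}\label{lem:bf}
Suppose that $\bar a\sim_\alpha\bar b$.
\begin{enumerate}[(1),leftmargin=*]
\item\label{bf1} $\bar a$ and $\bar b$ satisfy the same equations
$\sigma(\bar x)=p$ with $p\in P$.
\item\label{bf2} For all $\beta<\alpha$ and $\bar a'\in N^\theta$ there is
$\bar b'\in N^\theta$ with $\bar a\bar a'\sim_\beta\bar b\bar b'$.
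\item\label{bf3} Let $\varphi\in\Lang_{\infty,\infty}$ have depth $\leq\alpha$,
with at most $\theta$ variables in each quantifier block. If $\varphi$ holds
when certain entries of $\bar a$ are assigned to its free variables, then it
holds of the corresponding entries of $\bar b$, and conversely.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar m$ be a common $\alpha$-shadow of $\bar a$ and $\bar b$.

\smallskip\noindent
We show \ref{bf1}. Suppose that $\sigma(\bar a)=p\in P$. As
$t_\alpha(\bar a)=t_\alpha(\bar b)$, the element $q=\sigma(\bar b)$ is also in
$P$. The shadow $\bar m$ satisfies both $\sigma(\bar x)=p$ and
$\sigma(\bar x)=q$, so $p=q$.

\smallskip\noindent
We show \ref{bf2}. As $t_\alpha(\bar a)=t_\alpha(\bar b)$, there is
$\bar e\in N^\theta$ with $t_\beta(\bar a\bar a')=t_\beta(\bar b\bar e)$. By
Lemma~\ref{lem:shadow}, the tuples $\bar a\bar a'$ and $\bar b\bar e$ have
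$\beta$-shadows $\bar m\bar m'$ and $\bar m\bar n$ respectively. Put
\[
\bar b'=\bar e+\bar m'-\bar n.
\]
Then $\bar b'$ and $\bar e$ agree modulo $P$, so
$t_\beta(\bar b\bar b')=t_\beta(\bar a\bar a')$. By \eqref{eq:transl},
$\bar m\bar m'$ is a $\beta$-shadow of $\bar b\bar b'$.

\smallskip\noindent
We show \ref{bf3} by induction on $\varphi$, for all $\alpha,\bar a,\bar b$ at
once. Atomic formulas are covered by \ref{bf1}, and the Boolean steps are
immediate. Let $\varphi=\exists\bar y\,\psi$, where $\psi$ has depth
$\beta<\alpha$. If $\varphi$ holds of the chosen entries of $\bar a$, list
witnesses for $\bar y$ in some $\bar a'\in N^\theta$. Take $\bar b'$ as in
\ref{bf2} and apply the induction hypothesis to $\psi$. The converse is
symmetric.
\end{proof}

\section{Almost stability for syntactic classes of \texorpdfstring{$R$}{R}-modules}

\subsection{The results}

We state the theorem for tuples and with an explicit cardinal.
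Theorem~\ref{thm:intro} is the case $\gamma=1$, since
$\lambda=\lambda^\xi$ holds for unboundedly many $\lambda$.

\begin{theorem}\label{thm:main}
Let $\K=(\bK,\leqk)$ be an abstract class of $R$-modules,
$\kappa\geq|R|+\aleph_0$ and $\gamma<\kappa^+$. Suppose that $\K$ has LS at
$\kappa$, that $\K$ is $(\kappa,\gamma)$-tame, and that $\leqk$ is
$\kappa$-syntactic on $\bK$, as witnessed by $\varphi^\star$. Let $\delta$ be the
depth of $\varphi^\star$, let $\theta\geq\kappa$ bound the sizes of its quantifier
blocks, and put $\xi=\beth_{\delta+2}(\theta)$. Then $\K$ is almost
$(\lambda,\gamma)$-stable for every infinite $\lambda=\lambda^\xi$. If $\K$ has
$\AP$, then it is $(\lambda,\gamma)$-stable for every such $\lambda$.
\end{theorem}

The version for $\mu$-AECs \cite[Theorem~5.3]{cp} is a special case.

\begin{corollary}
Let $\K=(\bK,\leqk)$ be a $\kappa$-tame $\mu$-AEC of $R$-modules, where
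$\kappa=\kappa^{<\mu}\geq\mathrm{LS}_\mu(\K)$ and $\leqk$ is $\kappa$-syntactic on
$\bK$. Then the conclusions of Theorem~\ref{thm:intro} hold for $\K$.
\end{corollary}

\begin{proof}
By the L\"owenheim--Skolem axiom for $\mu$-AECs, each $A\subseteq N\in\bK$ lies
in some $N_0\leqk N$ with $|N_0|\leq|A|^{<\mu}+\mathrm{LS}_\mu(\K)$, and
$\mathrm{LS}_\mu(\K)\geq|R|+\aleph_0$. So $\K$ has LS at $\kappa$ and
Theorem~\ref{thm:intro} applies.
\end{proof}

\begin{remark}
The cardinal obtained in \cite{cp} is $\beth_\nu(|R|^{<\nu})$, where
$\nu>2^\kappa$ is regular and $\varphi^\star\in\Lang_{\nu,\nu}$. By regularity,
$\delta<\nu$ and we may take $\theta<\nu$. Then
$\xi\leq\beth_{\theta+\delta+2}<\beth_\nu$, so Theorem~\ref{thm:main} covers every
$\lambda$ covered there.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\lambda=\lambda^\xi$ be infinite, so that $\lambda\geq\xi^+$. Fix
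$M\leqk N$ with $|M|=\lambda$.

\step{1}{There is a $\xi^+$-pure submodule $P\leq N$ with $M\leq P$ and
$|P|=\lambda$.}
Why $(*_1)$? Up to renaming unknowns, there are at most $\lambda^\xi=\lambda$
systems of at most $\xi$ equations with constants in a given submodule of size
$\lambda$. Adjoin a solution of each one that is solvable in $N$; the submodule
so generated still has size $\lambda$. Starting from $M$, repeat this $\xi^+$
times, taking unions at limits, and let $P$ be the union. Any $\xi$ constants in
$P$ appear by some stage, so $P$ is $\xi^+$-pure.

We are now in Context~\ref{con}. Note that $P$ need not belong to $\bK$.

\step{2}{If $\bar c,\bar d\in N^\gamma$ and $\bar c\sim_{\delta+1}\bar d$, then
$\ortp(\bar c/M;N)=\ortp(\bar d/M;N)$.}
Why $(*_2)$? By tameness it suffices to compare the two types over each
$M_0\leqk M$ of size $\leq\kappa$. By LS at $\kappa$, there is $N_0\leqk N$ of
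size $\leq\kappa$ containing $M_0$ and $\bar c$. Choose $\bar a\in N_0^\theta$
whose first $\kappa$ entries already list $N_0$. By
Lemma~\ref{lem:bf}\ref{bf2}, there is $\bar b\in N^\theta$ with
$\bar c\bar a\sim_\delta\bar d\bar b$.

By Lemma~\ref{lem:bf}\ref{bf1}, these two tuples satisfy the same linear
equations with constants in $P$. Hence $a_i\mapsto b_i$ is a well-defined
embedding $f\colon N_0\to N$, which sends $\bar c$ to $\bar d$ and is the
identity on $N_0\cap P\supseteq M_0$. Since $N_0\leqk N$, we have
$N\vDash\varphi^\star(\bar a\rest\kappa)$. By Lemma~\ref{lem:bf}\ref{bf3}, also
$N\vDash\varphi^\star(\bar b\rest\kappa)$. As $\bar b\rest\kappa$ lists the
submodule $f(N_0)$, this means that $f(N_0)\leqk N$. So $f$ is a
$\K$-embedding. Applying \eqref{eq:inv} to the inclusion and to $f$, we get
\[
\ortp(\bar c/M_0;N)=\ortp(\bar c/M_0;N_0)=\ortp(\bar d/M_0;N).
\]

\step{3}{$|\gS^\gamma(M;N)|\leq\lambda$.}
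Why $(*_3)$? By Lemma~\ref{lem:shadow}, each $\bar c\in N^\gamma$ has a
$(\delta+1)$-shadow $\bar m\in P^\gamma$. By $(*_2)$, the pair
$(\bar m,t_{\delta+1}(\bar c))$ determines $\ortp(\bar c/M;N)$. By
\eqref{eq:count}, there are at most $\lambda^{|\gamma|}\cdot\xi=\lambda$ such
pairs. Thus $\K$ is almost $(\lambda,\gamma)$-stable.

\step{4}{If $\K$ has $\AP$, then $|\gS^\gamma(M)|\leq\lambda$ for every
$M\in\bK$ of size $\lambda$.}
Why $(*_4)$? Suppose that the types $\ortp(\bar c_i/M;N_i)$, for $i<\lambda^+$,
are distinct, where $M\leqk N_i$. Take $\K$-embeddings $g_i\colon N_i\to N'$ which
agree on $M$. Replacing $N'$ by an isomorphic copy, we may assume that they are
the identity on $M$. Then $M\leqk g_i(N_i)\leqk N'$. By \eqref{eq:inv}, all
$\lambda^+$ types belong to $\gS^\gamma(M;N')$, which contradicts $(*_3)$ for the
pair $M\leqk N'$.
\end{proof}

\end{document}
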